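\documentclass[journal,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,url}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\w}[1]{\mathsf{#1}}

\begin{document}
\title{Low-delay Rate-1/2 Complex Orthogonal Designs by Conjugating Columns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The least decoding delay of a rate-1 Real Orthogonal Design (ROD) for $n$ transmit antennas is a power of two, denoted by $\nu(n)$. Das and Rajan (arXiv, 2008; IEEE Trans. Inform. Theory, 2012) proved that the same delay is attained by a rate-$\frac12$ scaled Complex Orthogonal Design (COD). Morier-Genoud and Ovsienko (IEEE Trans. Inform. Theory, 2013) gave another construction, which omits $n\equiv 1$ modulo $8$. In this paper, we give a short, self-contained proof for all $n\geq 2$. We take a classical rate-1 ROD, replace the second half of its variables by the conjugates of the first half, and conjugate certain columns. Orthogonality then follows from the fact that $z^\T Kz=0$ for a skew-symmetric matrix $K$. The resulting designs have no zero entries. The particular matrices of Das and Rajan are shown to be covered by the same argument.
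\end{abstract}

\section{Introduction and Preliminaries}
\label{sec1}
We write $M^\T$, $M^*$ and $M^\Hm$ for the transpose, the entrywise conjugate and the conjugate transpose of a matrix $M$. The terminology below is that of \cite{DaR}.

\begin{defn}
\label{scod}
Let $G$ be a $p\times n$ matrix in complex variables $x_0,\cdots,x_{k-1}$ with
\[
G^\Hm G=(\vert x_0\vert^2+\cdots+\vert x_{k-1}\vert^2)I_n .
\]
It is a $[p,n,k]$ \textit{Complex Orthogonal Design} (COD) if each non-zero entry has the form $\pm x_l$ or $\pm x_l^*$. It is a \textit{scaled COD} if it arises from a matrix with such entries on multiplying some of the columns, possibly all, by $\frac{1}{\sqrt2}$. A \textit{Real Orthogonal Design} (ROD) is defined like a COD, with real variables. The \textit{rate} is $k/p$ and the \textit{decoding delay} is $p$.
\end{defn}

Such a design is a space-time block code for $n$ transmit antennas, and one wants its rate high and its delay low. For RODs, rate $1$ is always possible, and the Hurwitz-Radon theorem \cite{Rad,TJC} gives the least delay at this rate as $\nu(n)=2^{\delta(n)}$, where
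\begin{equation}
\label{nun}
\begin{gathered}
(\delta(1),\cdots,\delta(8))=(0,1,2,2,3,3,3,3),\\
\delta(n+8)=\delta(n)+4.
\end{gathered}
\end{equation}
For CODs, the best rate tends to $\frac12$ as $n$ grows \cite{Lia}, and attaining it costs a delay of at least $\binom{2m}{m-1}$, where $m=\lceil n/2\rceil$ \cite{AKP}. This is the reason for studying rate $\frac12$. Tarokh et al.~\cite{TJC} reached delay $2\nu(n)$ at this rate by stacking a rate-1 ROD in complex variables on top of its conjugate. Das and Rajan removed the factor $2$.

\begin{theorem}[{\cite[Theorem 5]{DaR}, see also \cite{DaR2}}]
\label{thmDR}
For every $n\geq 2$, there is a scaled COD of size $[\nu(n),n,\frac{\nu(n)}{2}]$.
\end{theorem}

The value $n=1$ has to be excluded because $\nu(1)=1$ is odd.

The proof in \cite{DaR} builds square RODs from tabulated sign functions and derives two rate-1 RODs from them. It then substitutes vectors of length $8$ for their variables and joins the results to copies of two $8\times8$ CODs. The range $n\leq 8$ is treated separately, and a further step removes the zero entries, which raise the Peak-to-Average Power Ratio (PAPR).

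Two later constructions cover part of Theorem~\ref{thmDR}. The balanced CODs of Adams et al.~\cite{ADK} have delay $2^{\lceil n/2\rceil}$, which equals $\nu(n)$ for $n\equiv 2,\cdots,6$ modulo $8$; see also \cite{LLK}. The work closest to this paper is that of Morier-Genoud and Ovsienko \cite{MGO}, who already turn a rate-1 ROD into a complex design of the same delay, without zeros, by pairing its variables. They define the ROD through a cubic binary function, embed it in a real design of twice the size, and collapse $2\times2$ blocks into complex entries. As they point out, their method leaves out $n\equiv1$ modulo $8$.

{\it Contributions of this paper:}
\begin{itemize}
\item Theorem~\ref{thmDR} is proved from two short lemmas, without using any earlier result. The first is the classical construction of rate-1 RODs. The second, which is the new ingredient, passes from the real design to the complex one by conjugating columns, in the same way for every $n$.
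\item The designs have no zero entries to begin with, so the zero-free form of the theorem needs no extra step.
\item The particular matrices $(DR)_n$ of \cite{DaR} are obtained from the same two lemmas.
\end{itemize}

Section~\ref{sec2} contains the entire proof of Theorem~\ref{thmDR}, and Section~\ref{sec3} contains some remarks on it. The matrices $(DR)_n$ are treated in Appendix~\ref{appA}.

\section{A Construction of Rate-1/2 Scaled CODs}
\label{sec2}
The construction has two steps:\\
STEP 1: Construction of rate-1 RODs (Subsection~\ref{step1}).\\
STEP 2: Conjugation of columns (Subsection~\ref{step2}).

Both use the four matrices
\begin{gather*}
\w I=\begin{bmatrix}1&0\\0&1\end{bmatrix},\qquad
\w X=\begin{bmatrix}0&1\\1&0\end{bmatrix},\\
\w Z=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad
\w J=\begin{bmatrix}0&1\\-1&0\end{bmatrix},
\end{gather*}
which we call \textit{letters}. A \textit{word} of length $a$ is a Kronecker product of $a$ letters. We omit the product signs, so that $\w{ZJI}$ stands for $\w Z\otimes\w J\otimes\w I$. The word of length $0$ is the matrix $[1]$. Since $\w J$ is the only skew-symmetric (briefly, \textit{skew}) letter and $\w X,\w Z,\w J$ anticommute in pairs, we have the following.
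\begin{itemize}
\item[(A)] A word is a signed permutation matrix. It is skew if it contains $\w J$ an odd number of times, and symmetric otherwise.
\item[(B)] Two words of equal length either commute or anticommute. They anticommute exactly when the number of positions holding two different letters, neither of them $\w I$, is odd.
\end{itemize}

\subsection{STEP 1: Construction of rate-1 RODs}
\label{step1}
Words $E_0,\cdots,E_{n-1}$ of equal length form a \textit{Hurwitz-Radon (HR) family} if $E_i^\T E_j$ is skew for all $i\neq j$. Equivalently, for a vector $y$ of real variables,
\begin{equation}
\label{rod}
W(y)=[\,E_0y~~E_1y~~\cdots~~E_{n-1}y\,]
\end{equation}
is a rate-1 ROD. The next lemma and its proof by induction are classical \cite{Rad,ALP,GeP}; words are also used to describe orthogonal designs in \cite{CaN}.

\begin{lemma}
\label{HR}
For every $n\geq1$, there is an HR family of $n$ words of length $\delta(n)$.
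\end{lemma}
\begin{IEEEproof}
Let $L_1,\cdots,L_7$ be the words
\begin{equation}
\label{seven}
\w{JII},~\w{ZJI},~\w{ZZJ},~\w{ZXJ},~\w{XIJ},~\w{XJZ},~\w{XJX}.
\end{equation}
For $n\leq8$, take $n$ words from the appropriate one of
\[
\{[1]\},~~\{\w I,\w J\},~~\{\w{II},\w{JI},\w{ZJ},\w{XJ}\},~~\{\w{III},L_1,\cdots,L_7\}.
\]
In each set, the words other than the identity are skew by (A) and anticommute in pairs by (B). The product of two anticommuting skew matrices is skew, so these sets are HR families.

By \eqref{nun}, it remains to gain eight words at the cost of four letters. Given an HR family $F_0,\cdots,F_{t-1}$ of $q\times q$ words, put
\[
S_j=\begin{bmatrix}0&F_j\\F_j^\T&0\end{bmatrix}\quad(0\leq j<t),\qquad S_t=\w Z\otimes I_q .
\]
These are symmetric words, since for $j<t$ the matrix $S_j$ is $\w X\otimes F_j$ or $\w J\otimes F_j$. For distinct $i,j<t$, the products
\[
S_iS_j=\begin{bmatrix}F_iF_j^\T&0\\0&F_i^\T F_j\end{bmatrix},\quad
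S_tS_j=\begin{bmatrix}0&F_j\\-F_j^\T&0\end{bmatrix}
\]
are skew, because $F_iF_j^\T=\pm F_i^\T F_j$ by (A). The products $L_k^\T L_l$ with $k\neq l$ and the matrices $S_j\otimes L_k$ are skew as well. Hence the $t+8$ words
\begin{equation}
\label{step}
S_j\otimes I_8~~(0\leq j\leq t),\qquad I_{2q}\otimes L_k~~(1\leq k\leq7)
\end{equation}
form an HR family.
\end{IEEEproof}

\subsection{STEP 2: Conjugation of columns}
\label{step2}
We now evaluate the design \eqref{rod} at a complex vector and conjugate some of its columns.

\begin{lemma}
\label{conj}
Let $E_0,\cdots,E_{n-1}$ be an HR family, $P$ a symmetric word of the same length, and $v$ a complex vector with $v^*=Pv$. Let $G$ be the matrix with columns
\[
g_j=\begin{cases}
E_jv&\text{if $E_j$ commutes with $P$,}\\
E_jv^*&\text{if $E_j$ anticommutes with $P$.}
\end{cases}
\]
Then $G^\Hm G=\Vert v\Vert^2I_n$.
\end{lemma}
\begin{IEEEproof}
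By (B) every column is defined, and by (A) it has norm $\Vert v\Vert$. Fix $i\neq j$ and put $K=E_i^\T E_j$. Write $g_j=E_jz$, where $z$ is $v$ or $v^*$; in both cases $z^*=Pz$. Recall that the quadratic form of a skew matrix vanishes on all complex vectors.

If exactly one of $E_i,E_j$ commutes with $P$, then $g_i=E_iz^*$ and
\[
g_i^\Hm g_j=z^\T Kz=0 .
\]
Otherwise $g_i=E_iz$, and $K=\pm E_iE_j$ commutes with $P$. Then $(PK)^\T=-KP=-PK$, and so
\[
g_i^\Hm g_j=(z^*)^\T Kz=z^\T PKz=0 .
\]
\end{IEEEproof}

Let $n\geq2$ and $p=\nu(n)$, and let $x=(x_0,\cdots,x_{p/2-1})^\T$ be a vector of complex variables. Take the HR family of Lemma~\ref{HR}, substitute
\begin{equation}
\label{vx}
v=\frac{1}{\sqrt2}\begin{bmatrix}x\\x^*\end{bmatrix}
\end{equation}
for $y$ in \eqref{rod}, and conjugate those columns whose word begins with $\w Z$ or $\w J$. Call the resulting matrix $G_n$. Our main result contains Theorem~\ref{thmDR}.

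\begin{theorem}
\label{main}
For every $n\geq2$, the matrix $G_n$ is a scaled COD of size $[\nu(n),n,\frac{\nu(n)}{2}]$ with no zero entry.
\end{theorem}
\begin{IEEEproof}
The word $P=\w{XI}\cdots\w I$ is symmetric and satisfies $v^*=Pv$. The words that anticommute with it are those beginning with $\w Z$ or $\w J$. Lemma~\ref{conj} therefore gives
\[
G_n^\Hm G_n=\Vert v\Vert^2I_n=(\vert x_0\vert^2+\cdots+\vert x_{p/2-1}\vert^2)I_n .
\]
Each column is a signed permutation of $v$ or $v^*$, so each entry is $\pm x_l/\sqrt2$ or $\pm x_l^*/\sqrt2$.
\end{IEEEproof}

\begin{example}
For $4$ transmit antennas, the words are $\w{II},\w{JI},\w{ZJ},\w{XJ}$. The two middle columns are conjugated, and
\[
G_4=\frac{1}{\sqrt2}\left[\begin{array}{rrrr}
x_0&x_0&x_1^*&x_1^*\\
x_1&x_1&-x_0^*&-x_0^*\\
x_0^*&-x_0^*&-x_1&x_1\\
x_1^*&-x_1^*&x_0&-x_0
\end{array}\right].
\]
\end{example}

\begin{example}
For $9$ transmit antennas, the first case not covered by \cite{ADK} or \cite{MGO}, the words are $\w{XIII}$, $\w{ZIII}$ and $\w I\otimes L_k$. Only one column is conjugated. With $x=(x_0,\cdots,x_7)^\T$, the $[16,9,8]$ design is
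\[
G_9=\frac{1}{\sqrt2}\begin{bmatrix}
x^*&x^*&L_1x&\cdots&L_7x\\
x&-x&L_1x^*&\cdots&L_7x^*
\end{bmatrix}.
\]
\end{example}

\section{Discussion}
\label{sec3}
The codes of Tarokh et al.~\cite{TJC} also have columns built from $x$ and $x^*$, but they apply a whole ROD to each of the two vectors. In $G_n$, a single ROD acts on the stacked vector \eqref{vx}, and this is what halves the delay. Lemma~\ref{conj} accepts any HR family of words, so the residue of $n$ modulo $8$ plays no part in the passage from real to complex designs.

This paper concerns existence only. It does not address the conjecture of \cite{DaR} that no rate-$\frac12$ scaled COD has delay below $\nu(n)$.

\appendices
\section{The Das-Rajan Construction as a Special Case}
\label{appA}
Theorem 5 of \cite{DaR} is stated for a particular matrix $(DR)_n$, defined for $n\geq9$, whose first eight columns are unscaled. We show that this form of the theorem also follows from Lemma~\ref{conj}, with a different word $P$. Nothing here is needed for Section~\ref{sec2}. Rows and columns are numbered from $0$.

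We first recall the matrix. Let $t=n-8$ and $q=\nu(t)$, and identify $\{0,\cdots,q-1\}$ with $\mathbb F_2^{\delta(t)}$. Write $\oplus$ and $\cdot$ for the bitwise sum and product, and $\vert\cdot\vert$ for the Hamming weight. The construction starts from any maps $\gamma,\chi:\{0,\cdots,t-1\}\to\mathbb F_2^{\delta(t)}$ such that
\begin{equation}
\label{odd}
\vert(\gamma(i)\oplus\gamma(j))\cdot(\chi(i)\oplus\chi(j))\vert\text{ is odd for }i\neq j,
\end{equation}
where $\chi$ is the composite $\psi\gamma$ in the notation of \cite{DaR}.\footnote{In the particular maps tabulated in \cite{DaR}, the value $\phi_2(11)=15$ appears to be a misprint for $14$: as printed, \eqref{odd} fails for $i=8$, $j=13$. We do not use these tables.} Define $q\times q$ matrices $F_j$ by
\begin{equation}
\label{Fj}
(F_jy)_r=(-1)^{\vert r\cdot\chi(j)\vert}\,y_{r\oplus\gamma(j)} .
\end{equation}
The two rate-1 RODs $W_t$ and $\hat W_t$ of \cite{DaR} have columns $F_jy$ and $F_j^\T y$, respectively.

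The construction also uses three blocks $A,B,C$ of eight rows, each in four variables $z=(z_0,\cdots,z_3)$. We interchange rows $3$ and $4$ in all of them, which only permutes the rows of $(DR)_n$. Then $A(z)=[\,a_0~\cdots~a_7\,]$ is
{\small
\[
\setlength{\arraycolsep}{3pt}
\left[\begin{array}{rrrrrrrr}
z_0&-z_1^*&-z_2^*&0&-z_3^*&0&0&0\\
z_1&z_0^*&0&-z_2^*&0&-z_3^*&0&0\\
z_2&0&z_0^*&z_1^*&0&0&-z_3^*&0\\
z_3&0&0&0&z_0^*&z_1^*&z_2^*&0\\
0&z_2&-z_1&z_0&0&0&0&-z_3^*\\
0&z_3&0&0&-z_1&z_0&0&z_2^*\\
0&0&z_3&0&-z_2&0&z_0&-z_1^*\\
0&0&0&z_3&0&-z_2&z_1&z_0^*
\end{array}\right],
\]}%
the block $B(z)$ is $A(z)$ with the columns $a_3$ and $a_4$ exchanged, and $C(z)=d/\sqrt2$, where
\[
d=a_4-a_3=(-z_3^*,z_2^*,-z_1^*,z_0^*,-z_0,-z_1,-z_2,-z_3)^\T .
\]
For $0\leq r<q$, put $u_r=(x_{8r},\cdots,x_{8r+3})$ and $w_r=(x_{8r+4},\cdots,x_{8r+7})$. Let $A_u$ denote the blocks $A(u_0),\cdots,A(u_{q-1})$ stacked vertically, and define $B_w$, $C_u$ and $C_w$ in the same way. The first eight columns of $(DR)_n$, and its column $8+j$ for $0\leq j<t$, are
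\[
\begin{bmatrix}A_u\\B_w\end{bmatrix}\qquad\text{and}\qquad
\begin{bmatrix}(F_j\otimes I_8)C_w\\(F_j^\T\otimes I_8)C_u\end{bmatrix}.
\]

\begin{theorem}
For every $n\geq9$, maps satisfying \eqref{odd} exist. For any such maps, $(DR)_n$ is a scaled COD of size $[\nu(n),n,\frac{\nu(n)}{2}]$.
\end{theorem}
\begin{IEEEproof}
Label the letters $\w I,\w X,\w Z,\w J$ by the bit pairs $00,10,01,11$. Up to sign, multiplying letters adds their labels. By \eqref{Fj}, $F_j$ is the word whose labels are the corresponding bits of $\gamma(j)$ and $\chi(j)$, the first letter belonging to the most significant bit. The weight in \eqref{odd} thus counts the letters $\w J$ in $F_i^\T F_j$. So \eqref{odd} says precisely that the $F_j$ form an HR family, and Lemma~\ref{HR} gives the first assertion.

The matrix $(DR)_n$ has $16q=\nu(n)$ rows and $8q$ variables, and its entries have the form required by Definition~\ref{scod}. Only orthogonality remains. Comparing entries, we find $d^*=\w{JXJ}\,d$ and
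\begin{align*}
a_0+a_7&=-L_1d,& a_0-a_7&=L_4d^*,\\
a_1-a_6&=L_2d,& a_1+a_6&=L_5d^*,\\
a_2+a_5&=-L_3d,& a_2-a_5&=L_6d^*,\\
&& a_3+a_4&=L_7d^*.
\end{align*}
By (B), the symmetric word $\w{JXJ}$ commutes with $L_1,L_2,L_3$ and anticommutes with $L_4,\cdots,L_7$. Put
\[
v=\begin{bmatrix}C_u\\C_w\end{bmatrix},\qquad P=I_{2q}\otimes\w{JXJ},
\]
so that $v^*=Pv$ and $\Vert v\Vert^2=\sum_l\vert x_l\vert^2$.

Let $c_0,\cdots,c_{n-1}$ be the columns of $(DR)_n$. For $0\leq l\leq3$, replace $c_l$ and $c_{7-l}$ by $(c_l\pm c_{7-l})/\sqrt2$. This multiplies $(DR)_n$ on the right by a real orthogonal matrix. By the identities above, seven of the new columns are, up to sign, $(I_{2q}\otimes L_k)v$ for $k\leq3$ and $(I_{2q}\otimes L_k)v^*$ for $k\geq4$. Since $B$ exchanges $a_3$ and $a_4$, the eighth is, up to sign,
\[
(c_4-c_3)/\sqrt2=(S_t\otimes I_8)v .
\]
The unchanged columns are $c_{8+j}=(S_j\otimes I_8)v$, and every $S_j\otimes I_8$ commutes with $P$. Up to signs and order, these are the columns of Lemma~\ref{conj} for the HR family \eqref{step}. Hence $(DR)_n^\Hm(DR)_n=\Vert v\Vert^2I_n$.
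\end{IEEEproof}

\end{document}
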